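\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MZ}{{\rm MZ}}
\newcommand{\ddc}{dd^c}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}

\title[A short proof of the Melrose--Zworski law]
{A short proof of the Melrose--Zworski law for scattering resonances}
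\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Nguy\^en proved that, in odd dimension $d\geq 3$, the rescaled resonances
of $-\Delta+V$ converge to an explicit measure whenever the bounded, compactly
supported potential $V$ belongs to the Christiansen class. We give a short proof of
this theorem and of its quantitative version. We cut off the logarithm of the
scattering determinant inside a strip without resonances, after which Jensen's
formula in a disc is enough. The sharp upper bound for the determinant, an input of
the original proof, is derived here from Kapteyn's inequality.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2010}: 35P25, 47A40.

\noindent{\bf Keywords:} Schr\"odinger operator, resonance, scattering determinant,
Kapteyn's inequality.

\section{Introduction}\label{s:intro}

Fix an odd integer $d\geq 3$ and a bounded function $V:\R^d\to\C$ which is zero
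outside the closed ball of radius $a$ about the origin. The resolvent
$(-\Delta+V-z^2)^{-1}$ exists for $\Im z$ large. After multiplication on both sides
by a compactly supported cut-off $\chi$ with $\chi V=V$, it continues
meromorphically to $\C$. Its poles are the {\it resonances} of $-\Delta+V$, see
\cite{DZ}. We write $\fR_V$ for their collection, with multiplicities, and $n_V(r)$
for the number of those with $|z|\leq r$.

Following work of Melrose \cite{Melrose}, Zworski \cite{Zworski} proved that
$n_V(r)=O(r^d)$. Stefanov \cite{Stefanov} found the best constant $c_d$ in the
integrated form of this bound, and Dinh and Vu \cite{DV} improved the remainder.
The potentials which attain the bound form the {\it Christiansen class}
\cite{Christiansen}
$$\fM_a:=\big\{V:\ n_V(r)=c_da^dr^d+o(r^d)\big\}.$$
For $0<\nu\leq 1$ one also considers the subclass
$$\fM_a^\nu:=\big\{V:\ n_V(r)=c_da^dr^d+O(r^{d-\nu+\eta})
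\text{ for all }\eta>0\big\}.$$
By \cite{DV}, generic potentials lie in $\fM_a^{3/16}$. Cunningham
\cite{Cunningham} has recently obtained further genericity results, which include
even dimensions.

The constants $c_d,e_d$ and the function $h_d$ are recalled in Section
\ref{s:aux}. The {\it Melrose--Zworski distribution} of \cite{DN} is
$\mu_\MZ:=\mu^0+\mu^-$, where $\mu^0$ and $\mu^-$ are carried by $\R$ and by the
lower half-plane $\C_-$, with respective densities
$$\frac{e_d}{2\pi c_d}|x|^{d-1}\qquad\text{and}\qquad
\kappa(re^{i\theta}):=\frac{r^{d-2}}{2\pi c_d}
\big[d^2h_d(|\theta|)+h_d''(|\theta|)\big],\quad -\pi<\theta<0.$$
It is homogeneous of degree $d$. We compare it with
$$\mu_{V,r}:=\frac{1}{c_da^dr^d}\sum_{z\in\fR_V}\delta_{z/r}.$$
For $W\subset\C$, the number of resonances in $rW$ is
$n_{V,W}(r):=c_da^dr^d\mu_{V,r}(W)$. The aim of this note is a simple proof of the
following result, which is \cite[Theorem 1.1]{DN}.

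\begin{theorem}[Dinh--Nguy\^en]\label{t:main1}
If $V\in\fM_a$, then $\int\varphi\,d\mu_{V,r}\to\int\varphi\,d\mu_\MZ$ as
$r\to\infty$, for each compactly supported continuous function $\varphi$ on $\C$.
Moreover, let $\Omega$ be a bounded open set whose boundary $b\Omega$ has area zero
and meets $\R$ in a set of length zero. Then
$$n_{V,W}(r)=\mu_\MZ(\Omega)c_da^dr^d+o(r^d)\qquad\text{whenever}\quad
\Omega\cap\C_-\subset W\subset\overline\Omega.$$
\end{theorem}

The case of sectors goes back to \cite[Proposition 1.1 and Corollary
1.4]{Christiansen}.

\begin{corollary}[Christiansen]\label{c:sectors}
Let $V\in\fM_a$, $0\leq\theta_1<\theta_2\leq\pi$ and
$\Omega:=\{0<|z|<1,\ \theta_1<\pi+\arg z<\theta_2\}$. Put
$c(\theta):=h_d'(\theta)$ on $(0,\pi)$ and $c(0)=c(\pi):=0$. For $W=\Omega$ and
$W=\overline\Omega$,
$$n_{V,W}(r)=\frac{a^dr^d}{2\pi d}\Big[c(\theta_2)-c(\theta_1)
+d^2\int_{\theta_1}^{\theta_2}h_d(\theta)d\theta\Big]+o(r^d).$$
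\end{corollary}

To measure the speed of convergence, let $\dist_{\Omega,\gamma}(\mu,\mu')$ be the
supremum of $|\langle\mu-\mu',\varphi\rangle|$ over the functions $\varphi$
compactly supported in $\Omega$ with $\|\varphi\|_{\Cc^\gamma}\leq 1$. The next
statement is \cite[Theorem 1.3]{DN}, with the range $0<\gamma\leq 1$ enlarged to
$0<\gamma\leq 2$.

\begin{theorem}\label{t:main2}
Let $V\in\fM_a^\nu$ with $0<\nu\leq 1$, and let $\Omega\subset\C$ be a bounded
domain. For all $\eta>0$ and $0<\gamma\leq 2$, we have as $r\to\infty$
$$\dist_{\Omega,\gamma}(\mu_{V,r},\mu_\MZ)=O(r^{-\gamma\nu/2+\eta}).$$
If in addition $b\Omega$ is piecewise smooth and transverse to $\R$, then
$$n_{V,W}(r)=\mu_\MZ(\Omega)c_da^dr^d+o(r^{d-\nu/3+\eta})\qquad\text{whenever}\quad
\Omega\cap\C_-\subset W\subset\overline\Omega.$$
\end{theorem}

We keep the principle behind \cite{Christiansen,DN}: if an upper bound for
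$\log|f|$ is attained on average over circles, then it is attained in $L^1$, and
this locates the zeros of $f$. The principle is classical for entire functions
\cite[Chapter IV]{Levin}; see \cite{Sjostrand} for a local relative. Here $f$ is
the scattering determinant. It is controlled only in a half-plane, while the limit
measure charges the boundary line. To handle this, the proof in \cite{DN} quotes a
Jensen formula for half-discs and a bound for the derivative of the scattering
phase. It then removes the poles of $f$, reflects $\log|f|$ across $\R$, and studies
the mass that the reflection creates on $\R$. It also quotes the sharp upper bound
for $f$ from \cite{Stefanov,DV}, whose proof rests on Olver's uniform Airy
expansions of Bessel functions.

Our proof differs at two points.
\begin{enumerate}
\item We multiply $\log|f|$ by a cut-off function of $\Im z$ which drops from $1$
to $0$ inside a strip free of zeros. The result is a potential on all of $\C$ for
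the resonances, up to a mass $O(r^{d-1})$ in the disc of radius $r$. The phase, the
half-disc formula and the reflection are then not needed.
\item We obtain the sharp upper bound by truncating the Chebyshev expansion of a
plane wave. Only Bessel functions of integer order occur, and a single contour
shift bounds them. No asymptotic expansion is used.
\end{enumerate}
The second step takes up Lemmas \ref{l:Kapteyn} and \ref{l:singular}, which a
reader who accepts \cite[Theorem 3.3]{DV} may skip. No result of \cite{DN} is used.
From scattering theory we take only the three textbook facts listed at the start of
Section \ref{s:resonances}.

\medskip\noindent
{\it Notation and convention.}
We write $z=x+iy$, $\arg z\in(-\pi,\pi]$ and $\C_\pm:=\{\pm y>0\}$. The disc
$\{|z|<r\}$ is $\D(r)$, the unit ball of $\R^d$ is $\B$, and $t_+:=\max(t,0)$. On
$\C$ we identify $\ddc$ with $\frac1{2\pi}\Delta$, so that $\ddc\log|z|=\delta_0$.
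For a compact operator $A$, the singular values are
$\sigma_1(A)\geq\sigma_2(A)\geq\cdots$ and the trace norm is $\|A\|_1$. The
constants in $O(\cdot)$ and $\lesssim$ may depend on the fixed data, such as $d$,
$V$ and $\Omega$. Replacing $V$ by $a^2V(a\,\cdot)$ multiplies the resonances by
$a$, so we assume from now on that $a=1$.

\section{Properties of some auxiliary functions}\label{s:aux}

This section does not involve $V$. With the principal branch of the square root,
set for $z\in\C_+$ and $0<\theta<\pi$
$$\rho(z):=\log\frac{1+\sqrt{1-z^2}}{z}-\sqrt{1-z^2},\qquad
h_d(\theta):=\frac{4}{(d-2)!}\int_0^\infty
\frac{[-\Re\rho(se^{i\theta})]_+}{s^{d+1}}\,ds,$$
and
$$c_d:=\frac{d}{2\pi}\int_0^\pi h_d(\theta)d\theta,\qquad
e_d:=\frac{\sqrt\pi\,\Gamma(\frac{d-1}2)}{(d-2)!\,\Gamma(1+\frac d2)}
=\frac{4}{(d-2)!}\int_0^1s^{d-2}\sqrt{1-s^2}\,ds.$$

We use a homogeneous form of $\rho$. For $z\in\C\setminus\R$ and $t\geq 0$, put
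$$q:=\sqrt{t^2-z^2},\qquad w:=\frac{t+q}{z},\qquad \alpha:=\log|w|,\qquad
g(z,t):=\Re q-t\alpha.$$
Then $\Re q>0$ and $w^{-1}=(t-q)/z$. Hence $e^{2\alpha}=|t+q|/|t-q|$, and
$\alpha>0$ for $t>0$. The function $g$ is smooth, harmonic in $z$, and unchanged
when $z$ is replaced by $\overline z$ or $-z$. For $z\in\C_+$ and $t>0$ it equals
$-t\Re\rho(z/t)$. Since $q=z(w-w^{-1})/2$ and $t=z(w+w^{-1})/2$, the differential
of $q-t\log w$ is $(q/z)\,dz-\log w\,dt$. So, with $\nabla$ acting on $z$,
\begin{equation}\label{e:derivatives}
\partial_tg=-\alpha,\qquad \partial_yg=-\Im(q/z),\qquad |\nabla g|=|q/z|.
\end{equation}
When $t\geq 21|z|$ we have $|q|\leq 2t$ and $|w|\geq t/|z|>e^3$. Therefore
\begin{equation}\label{e:g}
g(z,\cdot)\text{ is strictly decreasing},\qquad g(z,0)=|y|,\qquad
g(z,t)\leq -t\ \text{ for } t\geq 21|z|.
\end{equation}
Thus $g(z,\cdot)$ has a single zero $\tau(z)\in(0,21|z|)$. By the implicit function
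theorem, $\tau$ is smooth and $\nabla\tau=\alpha^{-1}\nabla g$, evaluated at
$t=\tau$. Define $H:=0$ on $\overline\C_+$ and
\begin{equation}\label{e:H}
H(z):=\frac{4}{(d-2)!}\int_0^{\tau(z)}t^{d-2}g(z,t)\,dt\qquad\text{for } z\in\C_-.
\end{equation}
The substitution $t=r/s$ gives $H(re^{i\theta})=r^dh_d(|\theta|)$ for
$-\pi<\theta<0$. By \eqref{e:g}, we have $0\leq H\lesssim|y||z|^{d-1}$, so $H$ is
continuous on $\C$.

The following facts are found in \cite[Section 2]{DN} and
\cite[Lemma 3.3]{Christiansen}. We read them off from \eqref{e:H}.

\begin{lemma}\label{l:H}
We have $0\leq\kappa(z)\lesssim|z|^{d-2}$ on $\C_-$ and $\ddc H=c_d\mu_\MZ$ on
$\C$. Also, $h_d'(0+)=e_d$ and $h_d'(\pi-)=-e_d$.
\end{lemma}

\begin{proof}
Let $k:=4/(d-2)!$. As $g$ is harmonic in $z$ and vanishes at $t=\tau$, we get on
$\C_-$
$$\nabla H=k\int_0^\tau t^{d-2}\nabla g\,dt=O(|z|^{d-1}),\qquad
\Delta H=k\tau^{d-2}\,\nabla\tau\cdot\nabla g\Big|_{t=\tau}
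=\frac{k\tau^{d-2}}{|z|^2}\,\frac{|q|^2}{\alpha}\Big|_{t=\tau}.$$
At $t=\tau$ we have $\Re q=t\alpha$, hence
$$1+4\alpha\leq e^{4\alpha}=\frac{|t+q|^2}{|t-q|^2}=1+\frac{4t^2\alpha}{|t-q|^2}.$$
This says that $|t-q|\leq t$, that is, $|q|^2\leq 2t\Re q=2t^2\alpha$. So
$0\leq\Delta H\lesssim|z|^{d-2}$. In polar coordinates one sees that
$\Delta H=2\pi c_d\kappa$, and the first assertion follows.

Now fix $x\neq 0$ and let $y\uparrow 0$. If $t>|x|$, then $q/z$ has a real limit,
so $\partial_yg\to 0$. If $t<|x|$, then $g\to 0$ and
$\partial_yg\to-\sqrt{1-t^2/x^2}$. In this case $g>0$, and hence $t<\tau$, for
$y<0$ close to $0$. By dominated convergence,
$$\partial_yH(x+iy)\longrightarrow-k\int_0^{|x|}t^{d-2}\sqrt{1-t^2/x^2}\,dt
=-e_d|x|^{d-1}.$$
Since $\partial_\theta H=x\partial_yH-y\partial_xH$, the choices $x=\pm1$ give the
two limits of $h_d'$. Finally, let $\varphi$ be a test function. Apply Green's
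formula on $\{y<-\epsilon\}$ and let $\epsilon\to 0$ to obtain
$$\int_\C H\Delta\varphi=\int_{\C_-}\varphi\Delta H
+e_d\int_\R\varphi(x)|x|^{d-1}dx=2\pi c_d\langle\mu_\MZ,\varphi\rangle.\qedhere$$
\end{proof}

The same function $g$ controls the Bessel functions $J_m$, defined by
$e^{z(\zeta-\zeta^{-1})/2}=\sum_{m\in\Z}J_m(z)\zeta^m$. This is Kapteyn's
inequality \cite[\S 8.7]{Watson}, whose proof we recall.

\begin{lemma}[Kapteyn]\label{l:Kapteyn}
For $z\in\C\setminus\R$ and every integer $m\geq 0$, we have
$|J_m(z)|\leq e^{g(z,m)}$.
\end{lemma}

\begin{proof}
Take $t=m$ and use Cauchy's formula on the circle $\zeta=we^{i\phi}$. There
$|\zeta|^{-m}=e^{-m\alpha}$, and $z(\zeta-\zeta^{-1})/2=q\cos\phi+im\sin\phi$ has
real part at most $\Re q$.
\end{proof}

Let $E(z):L^2(\Sb^{d-1})\to L^2(\B)$ be the operator with kernel
$e^{iz\xi\cdot\omega}$, where $\xi\in\B$ and $\omega\in\Sb^{d-1}$. The use of its
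singular values to bound resonances goes back to \cite{Melrose,Zworski,Stefanov}.
We estimate them by polynomial approximation, a standard device for analytic
kernels, see \cite{LR}.

\begin{lemma}\label{l:singular}
Fix $M\geq 1$. For $z\in\C_-$ with $|z|\geq 2$, and for $E=E(z)$ or
$E=E(\overline z)$,
$$\sum_{j\geq 1}\log\big(1+M|z|^{d-2}\sigma_j(E)\big)
\leq\frac12H(z)+O(|z|^{d-1}\log|z|).$$
\end{lemma}

\begin{proof}
As $g(\overline z,t)=g(z,t)$, the two cases are proved in the same way, and we take
$E=E(z)$. Let $P_m(\cos\phi):=\cos m\phi$ be the Chebyshev polynomials. Setting
$\zeta=ie^{i\phi}$ in the generating function gives
$$e^{iz\xi\cdot\omega}=J_0(z)+2\sum_{m\geq 1}i^mJ_m(z)P_m(\xi\cdot\omega),
\qquad |P_m(\xi\cdot\omega)|\leq 1.$$
The spherical harmonics of degree $n$ form a space of dimension
$$D_n=\frac{2n^{d-2}}{(d-2)!}+O\big((1+n)^{d-3}\big).$$
The terms with $m<n$ in the expansion are polynomials of degree $<n$ in $\omega$.
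So together they define an operator of rank at most $N_n:=\sum_{m<n}D_m$. By Lemma
\ref{l:Kapteyn} and \eqref{e:g}, the $D_n$ indices $j$ with $N_n<j\leq N_{n+1}$
satisfy
$$\sigma_j(E)\lesssim\sum_{m\geq n}e^{g(z,m)}\lesssim
\begin{cases}|z|\,e^{g(z,n)_+}&\text{if } n<21|z|,\\
e^{-n}&\text{if } n\geq 21|z|.\end{cases}$$
The indices of the second kind contribute $O(1)$ to the sum in the lemma. There are
$O(|z|^{d-1})$ indices of the first kind, and each contributes at most
$g(z,n)_++O(\log|z|)$. Since $g(z,\cdot)_+$ is non-increasing and at most $|z|$,
comparing the $n$-th term with the integral over $[n-1,n]$ gives
$$\sum_{n<21|z|}D_n\,g(z,n)_+\leq\frac{2}{(d-2)!}\int_0^\infty t^{d-2}g(z,t)_+\,dt
+O(|z|^{d-1}).$$
The first term on the right is $\frac12H(z)$.
\end{proof}

\section{Equidistribution of the resonances}\label{s:resonances}

Let $R_0(z)$ be the continuation of $(-\Delta-z^2)^{-1}$, compressed to $L^2(\B)$.
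It is an entire function of $z$. Put $K(z):=VR_0(z)$. We use the following standard
facts, valid for every bounded complex $V$ supported in $\overline\B$.

\begin{enumerate}
\item[(a)] On each half-plane $\{y\geq -b\}$ we have
$\|K(z)\|\lesssim(1+|z|)^{-1}$. Since $I+K(z)$ is not invertible at a resonance,
such a half-plane contains only finitely many resonances. See
\cite[\S\S 3.1--3.2]{DZ}.

\item[(b)] Stone's formula \cite[\S 3.1]{DZ} reads
$R_0(z)-R_0(-z)=\frac i2(2\pi)^{1-d}z^{d-2}E(z)E(\overline z)^*$.

\item[(c)] The determinant of the scattering matrix at $-z$ is
$$f(z):=\det(I+T(z)),\qquad T(z):=(I+K(-z))^{-1}\big(K(z)-K(-z)\big).$$
Apart from finitely many points, its zeros in $\C_-$ are the resonances in $\C_-$,
with equal multiplicities. See \cite[\S 3.7, Theorem 3.45]{DZ} and
\cite[Section 3]{Christiansen}.
\end{enumerate}
We also need two inequalities for trace class operators, see
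\cite[Chapters 3 and 5]{Simon}. The expansion
$\det(I+AB)=\sum_k\tr(\wedge^kA\,\wedge^kB)$ and the identity
$\sum_k\|\wedge^kA\|_1=\prod_j(1+\sigma_j(A))$ give
\begin{equation}\label{e:det1}
|\det(I+AB)|\leq\prod_j(1+\sigma_j(A))\,\prod_j(1+\sigma_j(B)).
\end{equation}
The series $\log\det(I+A)=\sum_{k\geq1}(-1)^{k-1}\tr(A^k)/k$ gives
\begin{equation}\label{e:det2}
\big|\log|\det(I+A)|\big|\leq 2\|A\|_1\qquad\text{if }\|A\|\leq 1/2.
\end{equation}

The next two propositions hold without any assumption on $n_V$.

\begin{proposition}\label{p:potential}
There is a function $u$ on $\C$, vanishing on $\D(2)$ and smooth except for
isolated logarithmic poles, such that
\begin{enumerate}
\item[(1)] $u(z)\leq H(z)+O(|z|^{d-1}\log|z|)$ for $|z|\geq 2$;
\item[(2)] $\ddc u=\sum_{z\in\fR_V}\delta_z+\beta$, where $\beta$ is a signed
measure with $|\beta|(\D(r))\lesssim r^{d-1}$ for $r\geq 1$.
\end{enumerate}
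\end{proposition}

\begin{proof}
By (a), there is $b\geq 2$ such that $\|K(-z)\|\leq 1/2$ for $y\leq -b$. Then $f$
is holomorphic near this closed half-plane, and (b) shows that on it
\begin{equation}\label{e:T}
T(z)=A(z)E(z)E(\overline z)^*\qquad\text{with}\quad\|A(z)\|\lesssim|z|^{d-2}.
\end{equation}
Apply \eqref{e:det1} to the factors $A(z)E(z)$ and $E(\overline z)^*$. Lemma
\ref{l:singular} yields
\begin{equation}\label{e:upper}
v(z):=\log|f(z)|\leq H(z)+O(|z|^{d-1}\log|z|)\qquad\text{for } y\leq -b.
\end{equation}

Consider the strip $-b-1\leq y\leq -b$. There $\|T(z)\|\lesssim|z|^{-1}$ by (a).
The kernels of $E(z)$ and $E(\overline z)$ are uniformly bounded in the strip, and
hence so are their Hilbert--Schmidt norms. So \eqref{e:T} gives
$\|T(z)\|_1\lesssim|z|^{d-2}$. By \eqref{e:det2}, outside a compact part of the
strip, $f$ does not vanish and $|v|\lesssim|z|^{d-2}$. Thus $f$ has finitely many
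zeros in the strip, and we can choose $-b-1<y_1<y_2<-b$ so that it has none with
$y_1\leq y\leq y_2$. On this thinner strip, $v$ is harmonic and
$|v|\lesssim|z|^{d-2}$.

Take a smooth function $\chi:\R\to[0,1]$ equal to $1$ near $(-\infty,y_1]$ and to
$0$ near $[y_2,\infty)$. Define
$$u(z):=\chi(y)\log|f(z)|\quad\text{for } y<y_2,\qquad
u(z):=0\quad\text{for } y\geq y_2.$$
Property (1) follows from \eqref{e:upper} because $H\geq 0$. Next,
$$\ddc u=\sum_{f(z)=0,\ \Im z<y_1}\delta_z
+\frac1{2\pi}\big(2\chi'\partial_yv+\chi''v\big)\,dxdy.$$
By (a) and (c), the sum differs from $\sum_{z\in\fR_V}\delta_z$ by finitely many
Dirac masses. The density in the second term is supported in a strip, and it is
$O(|z|^{d-2})$ by the interior gradient estimate for harmonic functions. Its total
variation on $\D(r)$ is therefore $O(r^{d-1})$. This proves (2).
\end{proof}

For $r\geq 2$, set
$$\Theta(r):=\frac{\log r}{r}
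+\frac1{r^d}\int_1^r\big|n_V(t)-c_dt^d\big|\,\frac{dt}{t}.$$

\begin{proposition}\label{p:smooth}
Fix $s\geq 1$. For all $r\geq 2$ and all $\Cc^2$ functions $\varphi$ with compact
support in $\D(s)$,
$$|\langle\mu_{V,r}-\mu_\MZ,\varphi\rangle|\lesssim\Theta(sr)\,\|\varphi\|_{\Cc^2}.$$
\end{proposition}

\begin{proof}
Let $R\geq 2$. The mean of $H$ on the circle $|z|=R$ is $c_dR^d/d$, by the
definition of $c_d$. Since $u$ vanishes on $\D(2)$, Jensen's formula and
Proposition \ref{p:potential}(2) show that the mean of $u$ on this circle is
$$\int_1^R(\ddc u)(\D(t))\,\frac{dt}t=\int_1^Rn_V(t)\,\frac{dt}t+O(R^{d-1}).$$
So $H-u$ has mean $O(R^d\Theta(R))$. The same is true of
$|H-u|=(H-u)+2(u-H)_+$, by Proposition \ref{p:potential}(1). As $R^d\Theta(R)$ is
increasing, integration over the radius gives
$$\|u-H\|_{L^1(\D(R))}\lesssim R^{d+2}\Theta(R).$$
Put $\varphi_r(z):=\varphi(z/r)$. Lemma \ref{l:H} and the homogeneity of $\mu_\MZ$
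give
$$c_dr^d\langle\mu_{V,r}-\mu_\MZ,\varphi\rangle
=\frac1{2\pi}\int_\C(u-H)\Delta\varphi_r-\langle\beta,\varphi_r\rangle.$$
Here $|\Delta\varphi_r|\lesssim r^{-2}\|\varphi\|_{\Cc^2}$. Taking $R=sr$, we bound
the right-hand side by a constant times
$(r^d\Theta(sr)+r^{d-1})\|\varphi\|_{\Cc^2}$. The result follows because
$r^{-1}\lesssim\Theta(sr)$.
\end{proof}

\medskip\noindent
{\bf End of the proof of Theorem \ref{t:main1}.}
For $V\in\fM_1$ we have $\Theta(r)\to 0$. By Proposition \ref{p:smooth}, the
convergence holds for $\Cc^2$ test functions. The masses of $\mu_{V,r}$ on any fixed
disc are bounded as $r\to\infty$, since $n_V(r)=O(r^d)$. So the convergence extends
to continuous test functions by uniform approximation.

The hypothesis on $\Omega$ implies that $\mu_\MZ(b\Omega)=0$. By the portmanteau
theorem, $\mu_{V,r}(\Omega)$ and $\mu_{V,r}(\overline\Omega)$ both tend to
$\mu_\MZ(\Omega)$. Only finitely many resonances lie in $\overline\C_+$, so
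\begin{equation}\label{e:W}
\mu_{V,r}(\Omega)-O(r^{-d})\leq\mu_{V,r}(W)\leq\mu_{V,r}(\overline\Omega)
\qquad\text{if}\quad\Omega\cap\C_-\subset W\subset\overline\Omega.
\end{equation}
This gives the second assertion. \hfill$\square$

\medskip\noindent
{\bf End of the proof of Corollary \ref{c:sectors}.}
The symmetries of $g$ give $h_d(\pi-\theta)=h_d(\theta)$. Integrating $\kappa$, we
find that
$$2\pi dc_d\,\mu^-(\Omega)=h_d'(\theta_2-)-h_d'(\theta_1+)
+d^2\int_{\theta_1}^{\theta_2}h_d(\theta)d\theta.$$
If no side of $\Omega$ is real, Theorem \ref{t:main1} applies directly. Otherwise,
we apply it to the sector obtained by turning each real side slightly into $\C_+$.
Each such side has $\mu^0$-mass $e_d/(2\pi dc_d)$. By Lemma \ref{l:H}, this cancels
the corresponding term $-h_d'(0+)$ or $h_d'(\pi-)$. \hfill$\square$

\medskip\noindent
{\bf End of the proof of Theorem \ref{t:main2}.}
Now $\Theta(r)=O(r^{-\nu+\eta})$ for each $\eta>0$. Fix a smooth radial probability
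density $\psi$ with compact support in $\D(1)$, and put
$\psi_\epsilon(z):=\epsilon^{-2}\psi(z/\epsilon)$ for $0<\epsilon<1$. All the test
functions below are supported in one fixed disc.

If $\varphi$ has compact support in $\Omega$ and $\|\varphi\|_{\Cc^\gamma}\leq 1$,
then $\|\varphi-\varphi*\psi_\epsilon\|_\infty\lesssim\epsilon^\gamma$ and
$\|\varphi*\psi_\epsilon\|_{\Cc^2}\lesssim\epsilon^{\gamma-2}$. The local bound on
the masses and Proposition \ref{p:smooth} give
$$\dist_{\Omega,\gamma}(\mu_{V,r},\mu_\MZ)
\lesssim\epsilon^\gamma+\epsilon^{\gamma-2}r^{-\nu+\eta}.$$
The choice $\epsilon=r^{-\nu/2}$ proves the first assertion.

For the second, let $\varphi_-$ and $\varphi_+$ be the convolutions of
$\psi_\epsilon$ with the indicator functions of
$\{\dist(\cdot,\C\setminus\Omega)>\epsilon\}$ and
$\{\dist(\cdot,\Omega)<\epsilon\}$, respectively. Then
$$0\leq\varphi_-\leq{\bf 1}_\Omega\leq{\bf 1}_{\overline\Omega}\leq\varphi_+\leq 1,
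\qquad\|\varphi_\pm\|_{\Cc^2}\lesssim\epsilon^{-2},$$
and $\varphi_-=\varphi_+$ outside the $2\epsilon$-neighbourhood of $b\Omega$. This
neighbourhood has area $O(\epsilon)$ and, by transversality, meets $\R$ in a set of
length $O(\epsilon)$. The densities of $\mu^0$ and $\mu^-$ are locally bounded, the
latter by Lemma \ref{l:H}. Hence
$\langle\mu_\MZ,\varphi_\pm\rangle=\mu_\MZ(\Omega)+O(\epsilon)$. Proposition
\ref{p:smooth}, applied to $\varphi_\pm$, and \eqref{e:W} now give
$$|\mu_{V,r}(W)-\mu_\MZ(\Omega)|
\lesssim\epsilon+\epsilon^{-2}r^{-\nu+\eta}+r^{-d}.$$
With $\epsilon=r^{-\nu/3}$, the right-hand side is $O(r^{-\nu/3+\eta})$. Since
$\eta>0$ is arbitrary, we may replace $O$ by $o$. \hfill$\square$

\end{document}
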